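\documentclass[twocolumn,aps,superscriptaddress]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage{bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\pacs{05.30.Jp, 03.75.Mn, 67.85.-d, 71.70.Ej}

\title{The Raman dressed spin-orbit coupled quantum gas of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raman dressing of three hyperfine states can produce a band with three degenerate minima, and hence a spin-1 spin-orbit coupled gas (Z. Lan and P. \"Ohberg, PRA 89, 023630 (2014); D. L. Campbell {\it et al}., Nat. Commun. 7, 10897 (2016)). In this work, we solve the corresponding problem for every spin $F$. We prove that for any Raman couplings below four recoil energies there is exactly one set of level shifts for which the lowest band has $2F+1$ exactly degenerate minima. This bound is optimal for every $F$. For couplings of any strength, we show that the minima can be placed at prescribed momenta if and only if these are strictly majorized by the bare momenta. In particular, the minima can be made exactly equidistant, or merged into a multicritical point with dispersion $k^{4F+2}$. Finally, we show that for weak Raman coupling the mean-field ground state of a dilute antiferromagnetic condensate can be a stripe phase whose wavelength is shorter than the Raman period by approximately any integer factor from $3$ to $2F$. This confirms, in the dilute limit, the conjecture that new kinds of stripes appear at higher spin.
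\end{abstract}

\maketitle

\section{Introduction}

Laser light makes it possible to design the dispersion of a neutral atom and to tie its momentum to its internal state~\cite{rmp,rpp}. The best known example is the Raman dressing of two hyperfine states, which has been realized with bosons~\cite{lin} and fermions~\cite{wang,cheuk}. On resonance, the lowest band has two degenerate minima as long as the Raman coupling $\hbar\Omega$ is below $4E_r$, where $E_r$ is the recoil energy. The minima act as a dressed spin 1/2, and a Bose-Einstein condensate (BEC) which occupies both of them forms stripes~\cite{ho,li,mit}. A recent account of this physics is given in~\cite{overview}.

Lan and \"Ohberg~\cite{lan} found that three coupled states give three degenerate minima along a line in the plane of Raman coupling and quadratic Zeeman shift, and that these minima support stripes with two different wavelengths. They proposed that the method extends to any pseudospin, and conjectured that further types of stripes would then appear. The spin-1 gas has since been realized~\cite{campbell}, and its interacting phase diagram has been worked out by variational and numerical methods~\cite{natu,sun,yu,martone}. Yu~\cite{yu} located the end of the triple-degenerate line in closed form and showed that the dispersion there is of sixth order. Larger numbers of coupled states have been studied for lanthanide atoms~\cite{cui,chalopin} and for laser-assisted multilayer systems~\cite{layers}. To our knowledge, however, it has not been established for general $F$ at which couplings all $2F+1$ minima can be made exactly degenerate, or where such minima can lie. Perturbation theory covers only an unspecified range of weak couplings, and the explicit diagonalization used for spin 1 is not available in general.

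In this work, we treat both questions without an expansion in the Raman coupling. We show that the spin-1/2 condition $\hbar\Omega<4E_r$, imposed on each transition separately, guarantees a unique point of $(2F+1)$-fold degeneracy however large $F$ is. We then find all possible positions of the degenerate minima, at any coupling strength. For a dilute BEC we obtain, without assuming a trial wave function, $2F-2$ stripe wavelengths in addition to the two known for spin 1.

\section{The $(2F+1)$-minima regime}
\label{sec:regime}

We consider $N=2F+1\ge2$ internal states, with a Raman transition of strength $\Omega_m$ between the states $m$ and $m+1$. Momenta are measured in units of $2\hbar k_r$, where $k_r$ is the recoil wave number, and energies in units of $4E_r$. In the rotating frame, the motion along $\hat x$ with quasimomentum $k$ is governed by
\begin{equation}
H(k)=(k-D)^2+W .
\label{H}
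\end{equation}
Here $D=\mathrm{diag}(d_1,\dots,d_N)$ contains the bare momenta, and $h_m=d_{m+1}-d_m>0$ are the momentum transfers. The matrix $W$ is tridiagonal,
\begin{equation}
W_{mm}=V_m,\qquad W_{m,m+1}=W_{m+1,m}=-t_m ,
\end{equation}
with level shifts $V_m$ and couplings $t_m=\hbar\Omega_m/8E_r$. The phases of the states are chosen so that $t_m>0$. For counter-propagating beams all $h_m=1$, and the model of~\cite{lan} is the case $N=3$, $t_1=t_2$.

The lowest eigenvalue $E(k)$ of $H(k)$ is simple, and its normalized eigenvector $u(k)$ has positive components, by the Perron-Frobenius theorem. We say that the band has $N$ degenerate minima if $E$ takes its absolute minimum at $N$ different momenta. Our first result is the following.

\emph{(A) If $t_m<h_m^2/2$ for all $m$, there is one and, up to a common constant, only one set of level shifts for which the band has $N$ degenerate minima. In the $j$th minimum, the state $j$ carries more than half of the population. If instead one coupling has a fixed value above $h_m^2/2$ and the others are small enough, no level shifts give $N$ degenerate minima.}

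For $h_m=1$ the condition reads $\hbar\Omega_m<4E_r$. The reason behind (A) is that below this bound every minimum belongs to one internal state, so that its depth can be adjusted with the shift of that state. We now prove this.

We call $H$ nonnegative if $H(k)\ge0$ for all real $k$, which can be arranged by a choice of the zero of energy. The determinant is then a nonnegative polynomial,
\begin{equation}
Q(k)=\det H(k)=\prod_{j=1}^N(k-z_j)(k-z_j^*),\quad \im z_j\ge0 .
\label{Q}
\end{equation}
A minimum at zero energy is a real zero of $Q$ of even order, so there can never be more than $N$ degenerate minima. Since $Q=\prod_m[(k-d_m)^2+V_m]+O(k^{2N-4})$, we have
\begin{equation}
\sum_j\re z_j=\sum_m d_m,\quad
\sum_j\re (z_j^2)=\sum_m(d_m^2-V_m).
\label{sumrule}
\end{equation}
Thus $Q$ fixes the trace of the nonnegative matrix $H(0)$, and $W$ stays bounded whenever the coefficients of $Q$ do. Moreover, if $H(z)\psi=0$ with $|\psi|=1$, the real quadratic $\psi^\dagger H(k)\psi$ is nonnegative and vanishes at $z$. It equals $(k-z)(k-z^*)$, so that
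\begin{equation}
\re z=\psi^\dagger D\psi .
\label{mean}
\end{equation}
These remarks also hold if some $t_m$ vanish.

\emph{Every minimum has a dominant state.} Let $k$ be a local minimum of $E$, and put $p_m=u_m^2$. Perturbation theory in $k$ gives $k=\sum_m d_mp_m$ and $E''=2-8\chi$, where
\begin{equation}
\chi=\max_\phi\left[2\phi^T(D-k)u-\phi^T(H-E)\phi\right].
\end{equation}
We write $\phi_m=\alpha_mu_m$ and use $Hu=Eu$. After a summation by parts the bracket becomes
\begin{equation*}
\sum_{m=1}^{N-1}\left[2J_m(\alpha_{m+1}-\alpha_m)-t_mu_mu_{m+1}(\alpha_{m+1}-\alpha_m)^2\right],
\end{equation*}
where
\begin{equation}
J_m=\sum_{l\le m}(k-d_l)p_l=\sum_{l\le m<i}p_lp_i(d_i-d_l).
\label{J}
\end{equation}
Each term can be maximized separately, and $E''\ge0$ takes the form
\begin{equation}
\chi=\sum_{m=1}^{N-1}\frac{J_m^2}{t_mu_mu_{m+1}}\le\frac14 .
\label{chi}
\end{equation}
With $w_m=\sum_{l\le m}p_l$ we have $J_m\ge h_mw_m(1-w_m)$. For $t_m<h_m^2/2$ it follows that
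\begin{equation}
\sum_{m=1}^{N-1}\frac{w_m^2(1-w_m)^2}{u_mu_{m+1}}<\frac18 .
\label{eighth}
\end{equation}

Choose $j$ such that both $\xi=\sum_{l<j}p_l$ and $\zeta=\sum_{l>j}p_l$ are at most $1/2$. Suppose that $p_j\le1/2$, so that $\xi+\zeta\ge1/2$. Then $u_{j-1}u_j\le\sqrt{\xi/2}$ and $u_ju_{j+1}\le\sqrt{\zeta/2}$. The terms $m=j-1$ and $m=j$ of (\ref{eighth}) therefore add up to at least $P(\xi)+P(\zeta)$, where
\begin{equation*}
P(\xi)=\sqrt2\,\xi^{3/2}(1-\xi)^2 .
\end{equation*}
At an end of the chain the missing term corresponds to $P(0)=0$. The function $P$ increases up to $3/7$ and then decreases, with $P(1/8)>0.047$, $P(1/4)>0.099$, $P(3/8)>0.126$ and $P(1/2)=1/8$. By symmetry we may take $\xi\ge\zeta$, so that $\xi\ge1/4$. If $\xi\ge3/8$, then $P(\xi)\ge1/8$. Otherwise $\zeta>1/8$, and $P(\xi)+P(\zeta)>0.146$. Both cases contradict (\ref{eighth}), and hence $p_j>1/2$.

This minimum lies between the midpoints adjacent to $d_j$,
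\begin{equation}
\bar d_{j-1}<k<\bar d_j,\qquad \bar d_m=(d_m+d_{m+1})/2,
\label{cell}
\end{equation}
where $\bar d_0=-\infty$ and $\bar d_N=\infty$. Indeed, $k\ge\bar d_j$ would give $J_j\ge h_jp_j/2>h_j/4$. Since $u_ju_{j+1}\le1/2$, the term $m=j$ alone would violate (\ref{chi}). The lower bound follows by reflection.

\emph{The level shifts exist.} We use the lemma of Knaster, Kuratowski and Mazurkiewicz~\cite{kkm}. It concerns closed subsets $C_1,\dots,C_N$ of the simplex $\theta_j\ge0$, $\sum_j\theta_j=1$. If every point $\theta$ lies in some $C_j$ with $\theta_j>0$, then all the $C_j$ have a point in common.

Set $V_j=-M\theta_j$ with $M>4Nt_{\max}$. Let $C_j$ be the set of $\theta$ for which some absolute minimum of $E$ has $p_j\ge1/2$. These sets are closed, because the minima lie in $[d_1,d_N]$ and $u$ is continuous. We have just shown that they cover the simplex. If $\theta_j=0$, then $V_j\ge\min_lV_l+M/N$, and a state with $p_j\ge1/2$ has an energy of at least
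\begin{equation*}
\min_lV_l+\frac{M}{2N}-2t_{\max}>\min_lV_l .
\end{equation*}
A bare state has the energy $\min_lV_l$, so $\theta\notin C_j$. The lemma therefore applies. At the common point each of the $N$ states dominates an absolute minimum. These minima are different, since $u(k)$ has only one dominant state.

\emph{The level shifts are unique.} We first show that if $H$ is nonnegative and $t_m<h_m^2/2$, then $Q$ has no zero $z=\bar d_m+i\eta$ with real $\eta$. Suppose that $H(z)\psi=0$ with $|\psi|=1$. Split $\psi$ into its parts $\psi_L$ and $\psi_R$ on the states $l\le m$ and $l>m$, with squared norms $w_L$ and $w_R$. By (\ref{mean}),
\begin{equation*}
K\equiv\psi_L^\dagger(\bar d_m-D)\psi_L=\psi_R^\dagger(D-\bar d_m)\psi_R .
\end{equation*}
Hence $K\ge h_mw_L/2$ and $K\ge h_mw_R/2$. Neither part vanishes, and
\begin{equation}
B\equiv K^2/(w_Lw_R)\ge h_m^2/4 .
\label{B}
\end{equation}
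Let $\gamma=t_m\psi_m^*\psi_{m+1}$. We multiply $H(z)\psi=0$ by $\psi_L^\dagger$ and by $\psi_R^\dagger$. The imaginary parts give $\im\gamma=2\eta K$. The real parts show that, for real $q$, the matrix elements of $H(\bar d_m+q)$ between $\psi_L$ and $\psi_R$ are
\begin{equation*}
\begin{pmatrix}
vw_L+2qK+\re\gamma&-\gamma\\
-\gamma^*&vw_R-2qK+\re\gamma
\end{pmatrix},
\end{equation*}
with $v=q^2+\eta^2$. The determinant of this nonnegative matrix is
\begin{equation*}
v\left[vw_Lw_R+2qK(w_R-w_L)+\re\gamma-4K^2\right].
\end{equation*}
Minimizing the bracket over $q$ gives $(\im\gamma)^2/(4B)+\re\gamma\ge B$. This is the same as $|\gamma|^2\ge(2B-\re\gamma)^2$, and so $|\gamma|\ge B$. But $|\gamma|\le t_m/2<h_m^2/4$, in contradiction with (\ref{B}).

Now reduce $t_m$ continuously to zero. The Hamiltonian stays nonnegative, because it is a convex combination of $H$ and the unitarily equivalent Hamiltonian with $t_m\to-t_m$. No zero of $Q$ can cross the line $\re z=\bar d_m$ on the way. At $t_m=0$, Eq.~(\ref{mean}) applied to the two blocks shows that exactly $2m$ zeros lie to its left. The same is then true of the original $Q$. Consequently, if there are $N$ degenerate minima, each interval (\ref{cell}) contains exactly one, and the $j$th minimum is dominated by the state $j$.

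Let $V$ and $V'$ both give $N$ minima at zero energy, with populations $p^{(j)}_m$ and $p'^{(j)}_m$. We use the minima of each Hamiltonian as trial states for the other. With $\delta_m=V'_m-V_m$ this gives, for all $j$,
\begin{equation}
\sum_m\delta_mp^{(j)}_m\ge0,\qquad \sum_m\delta_mp'^{(j)}_m\le0 .
\end{equation}
Take $j$ with the largest $|\delta_j|$. If $\delta_j\neq0$, both sums are nonzero and have the sign of $\delta_j$, which is impossible. Hence $V'=V$.

\emph{The bound is optimal.} Fix $t_m$, and suppose that $N$ degenerate minima can be arranged along a sequence in which all other couplings tend to zero. The zeros of $Q$ lie in $[d_1,d_N]$, so $W$ is bounded and we can pass to a limit. The states $m$ and $m+1$ then form a nonnegative block whose determinant has only real zeros. Measuring $k$ from $\bar d_m$, we have
\begin{multline*}
\left[(k+h_m/2)^2+V_m\right]\left[(k-h_m/2)^2+V_{m+1}\right]-t_m^2\\
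=(k^2-\kappa^2)^2
\end{multline*}
with real $\kappa$. This requires $V_m=V_{m+1}=h_m^2/4-\kappa^2$ and $t_m^2=h_m^2V_m\le h_m^4/4$, which completes the proof of (A).

We will also need the form of the solution at weak coupling, for $h_m=1$. At $t=V=0$ the band has $N$ isolated quadratic minima, whose energies $E_j$ obey $\partial E_j/\partial V_l=\delta_{jl}$. By the implicit function theorem the solution in (A) is analytic near $t=0$. Ordinary perturbation theory gives the shifts, the momenta $k_j$ and the spinors $u^{(j)}=u(k_j)$,
\begin{align}
V_j&=t_j^2+t_{j-1}^2+O(t^4),\nonumber\\
k_j&=d_j+t_j^2-t_{j-1}^2+O(t^4),\label{weak}\\
u^{(j)}&=|j\rangle+t_j|j+1\rangle+t_{j-1}|j-1\rangle+O(t^2),\nonumber
\end{align}
with $u^{(j)}_l=O(t^{|j-l|})$. Couplings beyond the ends of the chain are zero. For equal couplings, $V=t^2(1,2,\dots,2,1)+O(t^4)$, which is not a quadratic function of $j$ when $N\ge5$. Thus for $F\ge2$ and weak equal couplings, the linear and quadratic Zeeman shifts are not enough to realize the proposal of~\cite{lan}.

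\section{Positions of the minima}
\label{sec:positions}

The momenta of the minima set the strength of the dressed spin-orbit coupling and the wavelengths of the stripes. They can be measured by the spectroscopic methods of~\cite{wang,cheuk}. We now drop the bound on the couplings and ask which momenta are possible. The answer is complete, and it includes the cases where minima merge.

\emph{(B) Let $k_1\le\dots\le k_N$ be real. There are couplings $t_m>0$ and level shifts for which
\begin{equation}
E(k)=R(k)\prod_{j=1}^N(k-k_j)^2,
\label{band}
\end{equation}
with a positive analytic function $R$, if and only if
\begin{equation}
\sum_{j\le m}k_j>\sum_{j\le m}d_j\quad(m<N),\qquad
\sum_{j}k_j=\sum_{j}d_j .
\label{major}
\end{equation}}

Condition (\ref{major}) says that the $k_j$ are strictly majorized by the bare momenta. The same inequalities describe the interior of the Schur-Horn polytope, which is familiar from isospectral Jacobi matrices~\cite{bfr}. The inverse problem for matrix polynomials with distinct real eigenvalues and free coefficients is treated in~\cite{monfared}. Here $D$ is fixed, $H$ must be nonnegative, and every zero is multiple. Since the higher bands lie strictly above $E$, Eq.~(\ref{band}) is equivalent to $H$ being nonnegative with $Q=\prod_j(k-k_j)^2$.

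\emph{The condition is necessary.} For any nonnegative $H$ we order the $z_j$ in (\ref{Q}) by their real parts, and define
\begin{equation}
\sigma_m=\sum_{j\le m}(\re z_j-d_j).
\end{equation}
By (\ref{sumrule}), $\sigma_N=0$. We show that for $m<N$
\begin{equation}
\sigma_m\ge0,\qquad \sigma_m=0\ \Longleftrightarrow\ t_m=0 .
\label{sigma}
\end{equation}
A Hermitian matrix polynomial with leading coefficient one, which is nonnegative on the real axis, has the form $L(k)^\dagger L(k)$ there. The factor $L$ is a matrix polynomial with leading coefficient one (see~\cite{glr}, Chap.~12). In our case this gives
\begin{equation}
H(k)=(k-Z)^\dagger(k-Z),
\label{factor}
\end{equation}
with $Z+Z^\dagger=2D$ and $Z^\dagger Z=D^2+W$. The eigenvalues of $Z$ have the real parts $\re z_j$. We now follow the argument of Fan~\cite{fan}. Let $\Pi$ be the orthogonal projector on an $m$-dimensional invariant subspace of $Z$ belonging to the first $m$ eigenvalues. Then
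\begin{equation*}
\sum_{j\le m}\re z_j=\re\mathrm{tr}\,\Pi Z=\sum_l\Pi_{ll}d_l\ge\sum_{l\le m}d_l ,
\end{equation*}
since $0\le\Pi_{ll}\le1$ and $\mathrm{tr}\,\Pi=m$. Equality requires the subspace to be spanned by the first $m$ states. In that case $Z$ is block triangular, and hence block diagonal because $Z+Z^\dagger$ is diagonal. This gives $t_m=0$. Conversely, if $t_m=0$, the first block supplies $m$ of the $z_j$ with real parts adding up to $d_1+\dots+d_m$, so that $\sigma_m\le0$. This proves (\ref{sigma}), and with it the necessity of (\ref{major}).

\emph{The condition is sufficient.} We first move the zeros off the real axis and use the topological degree, a standard tool for inverse eigenvalue problems~\cite{friedland}. Consider a smooth map between open subsets of $\mathbb R^n$ for which preimages of compact sets are compact. If the target is connected and some regular value has exactly one preimage, then the map has degree $\pm1$ and is onto~\cite{degree}.

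Let $\mathcal P$ be the set of polynomials of the form (\ref{Q}) with all $\im z_j>0$, with $\sigma_m>0$ for $m<N$, and with $\sigma_N=0$. It is open in the $(2N-1)$-dimensional space of real polynomials $k^{2N}-2(\sum_md_m)k^{2N-1}+\dots$. It is connected, because the conditions on the ordered $z_j$ define a convex set. The determinant $Q$ depends polynomially on the $2N-1$ variables $V_m$ and $\tau_m=t_m^2$. Let $\mathcal U$ be the open set of those variables for which all $\tau_m>0$ and $H(k)>0$ for all real $k$. By (\ref{sigma}), $Q$ maps $\mathcal U$ into $\mathcal P$.

Suppose that the images of a sequence in $\mathcal U$ converge in $\mathcal P$. The sequence is bounded by (\ref{sumrule}), and each of its limit points is a nonnegative Hamiltonian. This Hamiltonian is strictly positive because its determinant has no real zero, and its couplings are positive by (\ref{sigma}). Preimages of compact sets are therefore compact.

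We count preimages near $Q_0=\prod_j[(k-d_j)^2+1]$, which lies on the boundary of $\mathcal P$. By (\ref{sigma}), the only nonnegative Hamiltonian with determinant $Q_0$ has all $\tau_m=0$, and hence all $V_m=1$. By boundedness, all preimages of polynomials close to $Q_0$ are close to this point. The zeros of $Q_0$ are simple, so $\sigma_1,\dots,\sigma_{N-1}$ and the $\im z_j$ are smooth coordinates near $Q_0$. A small $\tau_m$ moves only $z_m$ and $z_{m+1}$, with $\delta z_m=\tau_m/[2h_m(2+ih_m)]$, and it preserves the sum of their real parts. At $\tau=0$, $V=1$ we thus have
\begin{equation*}
\frac{\partial\sigma_l}{\partial\tau_m}=\frac{\delta_{lm}}{h_m(4+h_m^2)},\quad
\frac{\partial\sigma_l}{\partial V_m}=0,\quad
\frac{\partial\,\im z_l}{\partial V_m}=\frac{\delta_{lm}}2 .
\end{equation*}
The map, extended to both signs of $\tau_m$, is invertible near this point. There $\sigma_m$ vanishes when $\tau_m=0$ and increases with $\tau_m$, so the two have the same sign. Every polynomial in $\mathcal P$ close to $Q_0$ is therefore a regular value with exactly one preimage in $\mathcal U$. It follows that the map is onto $\mathcal P$.

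If the $k_j$ obey (\ref{major}), the polynomial $\prod_j[(k-k_j)^2+\eta^2]$ lies in $\mathcal P$ for every $\eta>0$. Its preimages stay bounded as $\eta\to0$. Any limit point is a nonnegative Hamiltonian with $Q=\prod_j(k-k_j)^2$, and its couplings are positive by (\ref{sigma}). This proves (B).

For counter-propagating beams we may take $D=\mathcal F_z$, where $\bm{\mathcal F}$ is the spin-$F$ operator. The momenta $k_j=\kappa d_j$ obey (\ref{major}) whenever $0\le\kappa<1$. The minima can therefore be made exactly degenerate and exactly equidistant, with any spacing below the bare one. At $\kappa=0$ all of them merge, and
\begin{equation}
E(k)\propto k^{4F+2}\qquad(k\to0).
\end{equation}
No higher power is possible, since $Q$ has degree $4F+2$. The quartic point of spin 1/2 and the sixth-order point of spin 1~\cite{yu} are the first two members of this family.

For spin 1 the parameters are explicit. With $V_1=V_3=2\beta+\beta^2$, $V_2=4\beta$ and $t_1^2=t_2^2=2\beta(1+\beta)^2$, direct expansion gives
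\begin{equation*}
Q=k^2(k^2-\kappa^2)^2,\qquad\kappa^2=1-4\beta-\beta^2 .
\end{equation*}
For $\beta>0$ the two outer diagonal entries of $H$ are positive, so $Q\ge0$ implies that $H$ is nonnegative. In terms of the Raman strength and quadratic Zeeman shift of~\cite{lan}, the triple-degenerate line is
\begin{equation}
\hbar\Omega_R=8\sqrt{2\beta}\,(1+\beta)E_r,\qquad
\hbar\epsilon=4\beta(\beta-2)E_r ,
\end{equation}
for $0<\beta<\sqrt5-2$. At $\hbar\Omega_R=2E_r$ this gives $\hbar\epsilon\simeq-0.232E_r$ and outer minima at $\pm1.877k_r$, in agreement with~\cite{lan}. The end point $\hbar\Omega_R=16(5\sqrt5-11)^{1/2}E_r$ is the tricritical point of~\cite{yu}.

\section{Stripe phases from the $2F+1$ minima}
\label{sec:stripes}

We now consider bosons of integer spin with $D=\mathcal F_z$ and with the level shifts of (A). From here on, states and minima are labeled by $-F,\dots,F$. We take a periodic box, a mean density $\bar n$, and a condensate wave function $\psi$ normalized to unit mean density. The Gross-Pitaevskii energy per particle is the volume average
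\begin{equation}
\mathcal E=\left\langle\psi^\dagger H(-i\partial_x)\psi+|\nabla_\perp\psi|^2+\bar nU(\psi)\right\rangle .
\end{equation}
We use the form of interaction considered in~\cite{lan},
\begin{equation}
U(\psi)=g_0(\psi^\dagger\psi)^2+g_2|\psi^\dagger\bm{\mathcal F}\psi|^2,
\label{U}
\end{equation}
in the antiferromagnetic case $g_0,g_2>0$. By the dilute limit we mean that the box is first made large and then $\bar n\to0$, at fixed Raman couplings.

\emph{(C) Let $F\ge2$. For each integer $r$ with $3\le r\le2F$ there is an open set of Raman couplings, extending to arbitrarily weak ones, for which the ground state in the dilute limit is a superposition of exactly two minima $a$ and $-b$, with $a+b=r$. As the couplings become weak, the populations tend to $b/r$ and $a/r$, and the wavelength of the stripes tends to $\pi/(rk_r)$. For weak equal couplings, $r=2F$.}

The two spin-1 wavelengths found in~\cite{lan} correspond to $r=1$ and $r=2$. We first make precise the sense in which the ground state is a superposition of minima, and then find the superposition.

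\emph{The dilute limit.} By (\ref{factor}), $Zu^{(j)}=k_ju^{(j)}$. The $k_j$ are different, so the $2F+1$ spinors $u^{(j)}$ form a basis. Any wave function can thus be written as
\begin{equation}
\psi=\sum_jA_j(\bm r)\,e^{ik_jx}u^{(j)} ,
\label{env}
\end{equation}
with no projection on the lowest band. The first term of $\mathcal E$ is exactly the average of
\begin{equation}
T=|(-i\partial_x-Z)\psi|^2=\Big|\sum_j(\partial_xA_j)\,e^{ik_jx}u^{(j)}\Big|^2,
\end{equation}
which is at least a positive constant times $|\partial_xA|^2$.

For constant amplitudes, as in the usual trial states~\cite{ho,lan}, the mean density is $|A|^2$. Let $e(A)$ be the average of $U$ over $x$ for such a state. Let $e_*>0$ be its minimum for $|A|=1$, and let $\mathcal M$ be the set of minimizers. We write $\rho(A)$ for the smaller of $1$ and the distance from $A$ to $\mathcal M$. We claim that ground states obey
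\begin{equation}
\mathcal E/\bar n\to e_*,\qquad\langle\rho(A)\rangle\to0,\qquad\langle|\nabla A|^2\rangle\to0
\label{dilute}
\end{equation}
in the dilute limit. In all but a vanishing fraction of the volume, the ground state is then close to a state (\ref{env}) with locally constant $A\in\mathcal M$.

A state with $A\in\mathcal M$, cut off near two faces of the box, shows that $\mathcal E\le\bar ne_*$ in the limit of a large box. Since $U\ge0$, this gives the last statement in (\ref{dilute}). For the other two, put $G=U-2e_*|\psi|^2+e_*$. For constant $A$, its average over $x$ is
\begin{equation*}
\Lambda(A)=e(A)-2e_*|A|^2+e_*\ge e_*(|A|^2-1)^2 ,
\end{equation*}
and it vanishes only on $\mathcal M$. For each $\delta>0$ there is hence a $c\in(0,1]$ with $\Lambda\ge2c(\rho-\delta)$. Only finitely many wave numbers occur in $G$. Its average $\langle G\rangle_\ell$ over an interval of length $\ell$ therefore differs from $\Lambda$ by at most $C(1+\Lambda)/\ell$, with $C$ independent of $A$ and $\ell$. For $\ell\ge2C$ and constant $A$ this gives
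\begin{equation}
\langle G-c\rho\rangle_\ell\ge-c\delta-C/\ell .
\label{const}
\end{equation}
At fixed $\ell$ and small enough $\bar n$, every function $A(x)$ then obeys
\begin{equation}
\langle T/\bar n+G-c\rho\rangle_\ell\ge-c\delta-2C/\ell .
\label{window}
\end{equation}
To see this, suppose that a sequence with $\bar n\to0$ violates (\ref{window}). Since $G$ is bounded below and grows as $|A|^4$, the sequence is bounded in $L^4$ and $\partial_xA\to0$ in $L^2$. A subsequence converges uniformly to a constant, in contradiction with (\ref{const}).

A translation multiplies the $A_j$ by phases which leave $e$ and $\rho$ unchanged, so (\ref{window}) holds on every interval of length $\ell$. Averaging over the position of the interval in the box gives
\begin{equation*}
\mathcal E/\bar n-e_*\ge c(\langle\rho\rangle-\delta)-2C/\ell .
\end{equation*}
We take the dilute limit, then $\ell\to\infty$, and then $\delta\to0$. Together with the upper bound on $\mathcal E$, this proves (\ref{dilute}).

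\emph{The occupied minima.} Let $s_m=[F(F+1)-m(m+1)]^{1/2}$. We write $t_m=\lambda y_m/s_m$ with fixed $y_m>0$ and small $\lambda$, and set $y_{-F-1}=y_F=0$. By (\ref{mean}) and (\ref{weak}), the mean spin of $u^{(j)}$ is $(f_j,0,k_j)$, where
\begin{equation}
f_j=\lambda\varphi_j+O(\lambda^2),\qquad\varphi_j=y_j+y_{j-1}.
\end{equation}
An antiferromagnetic gas can cancel its longitudinal spin by mixing minima. It cannot cancel the transverse spin induced by the lasers, and it selects the mixture for which that spin is smallest. Accordingly, suppose that for some $a,b\ge1$ with $r=a+b\ge3$ the following two conditions hold.

(i) All points $(j,\varphi_j)$ with $j\ne a,-b$ lie strictly above the line $\mathcal L$ through $(-b,\varphi_{-b})$ and $(a,\varphi_a)$.

(ii) No minimum lies at $2k_a-k_{-b}$ or at $2k_{-b}-k_a$.

We show that for small $\lambda$ only the minima $a$ and $-b$ are occupied. Write $U=|\Phi|^2$, with the real four-component field $\Phi=(\sqrt{g_0}\,\psi^\dagger\psi,\sqrt{g_2}\,\psi^\dagger\bm{\mathcal F}\psi)$. For constant amplitudes,
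\begin{equation*}
\Phi=\sum_{l,j}A_l^*A_j\,e^{i(k_j-k_l)x}\,\Phi_{lj},
\end{equation*}
where $\Phi_{lj}=O(\lambda^{|j-l|-1})$ for $l\ne j$. The energy $e(A)$ is the sum of the squared Fourier coefficients of $\Phi$. We bound it from below by keeping only the wave numbers $0$ and $\pm k_s$, where $k_s=k_a-k_{-b}$.

Let $n_j=|A_j|^2$ and $\nu=1-n_a-n_{-b}$. For small $\lambda$, every pair with $k_j-k_l=k_s$ has $j-l=r$, and so $\Phi_{lj}=O(\lambda^2)$. By (ii), the only such pair which involves $a$ or $-b$ is $(-b,a)$. The coefficient at $k_s$ is therefore $A_{-b}^*A_a\Phi_{-b,a}+O(\lambda^2\nu)$. With a suitable constant $C'$ we obtain $e(A)\ge\tilde e(n)$, where
\begin{multline}
\tilde e(n)=g_0+g_2(M_z^2+M_x^2)\\
+2|\Phi_{-b,a}|^2n_an_{-b}-C'\lambda^4\nu ,
\end{multline}
with $M_z=\sum_jn_jk_j$ and $M_x=\sum_jn_jf_j$. Equality holds when $\nu=0$, so it is enough to show that every minimizer of $\tilde e$ has $\nu=0$.

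Comparison with a mixture of $a$ and $-b$ having $M_z=0$ shows that $M_z=O(\lambda)$ at a minimizer. Also, $M_x/\lambda$ lies between two positive constants. At a minimizer every occupied $j$ has the smallest value of
\begin{equation*}
\frac1{2g_2\lambda M_x}\frac{\partial\tilde e}{\partial n_j}=\varphi_j+\mu k_j+O(\lambda),\qquad\mu=\frac{M_z}{\lambda M_x}.
\end{equation*}
Consider a sequence $\lambda\to0$ of minimizers with the same set $S$ of occupied minima and with convergent populations. If $\mu$ were unbounded, $S$ would be $\{F\}$ or $\{-F\}$, which contradicts $M_z\to0$. We may thus assume that $\mu$ converges. In the limit there is a line $\mathcal L'$ which passes through the points $(j,\varphi_j)$ with $j\in S$ and has none of the points below it. The limiting populations obey $\sum_jjn_j=0$, so
\begin{equation*}
\mathcal L'(0)=\sum_jn_j\varphi_j\ge\mathcal L(0).
\end{equation*}
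On the other hand, $\mathcal L'\le\mathcal L$ at both $-b<0$ and $a>0$. The two lines must coincide, and (i) gives $S\subset\{a,-b\}$.

For $\nu=0$, $\tilde e$ is a quadratic polynomial in $n_a$ which tends to $g_0+g_2(rn_a-b)^2$. It has a single minimum, with $n_a\to b/r$. The set $\mathcal M$ thus consists of the superpositions of the two minima with these populations and arbitrary phases. The density of the Zeeman state $m$ contains the term
\begin{equation}
2\sqrt{n_an_{-b}}\;u_m^{(a)}u_m^{(-b)}\cos(k_sx+\vartheta),
\end{equation}
which is nonzero for every $m$. Since $k_s\to r$, the wavelength in physical units tends to $\pi/(rk_r)$.

It remains to realize every $r$. Take $(a,b)=(r-2,2)$ if $r\le F$, and $(a,b)=(F,r-F)$ if $r>F$. Set $y=1$ on the transitions which involve the state $-b$, and $y=r+3$ on those which involve $a$. Give all other transitions a large value $Y$. Because $r\ge3$ and $a\ne F-1$, every other state has $\varphi_j\ge Y$, except for $j=-F$ when $b=F-1$. In that case
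\begin{equation*}
\mathcal L(-F)\le2-\frac{r+1}r<1=\varphi_{-F}.
\end{equation*}
Hence (i) holds for large $Y$.

At small $\lambda$, condition (ii) can fail only through the minima $a+r$ and $-b-r$, if these exist. By (\ref{weak}), the $\lambda^2$ term of $k_{a+r}-2k_a+k_{-b}$ depends on $y_{a+r-1}$ through $k_{a+r}$ alone. A small change of the $y_m$ makes this term nonzero, and the same applies at $-b-r$. Both conditions then hold in a neighborhood of these $y_m$, in which all our estimates are uniform. Finally, for equal couplings ($y_m=s_m$) the values $\varphi_F=\varphi_{-F}$ are strictly the smallest, so (i) and (ii) hold with $a=b=F$. This proves (C). The last argument applies equally to a Raman term proportional to $\mathcal F_x$, for which $y_m=s_m^2$.

For spin 2 we can also include the one further contact interaction allowed by rotational symmetry~\cite{ciobanu},
\begin{equation*}
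g_s|2\psi_2\psi_{-2}-2\psi_1\psi_{-1}+\psi_0^2|^2 .
\end{equation*}
We take $g_s>0$, which is the cyclic regime. The proof of (\ref{dilute}) is unchanged. For generic $y_m$ and small $\lambda$, Eq.~(\ref{weak}) shows that the sums $k_l+k_j$ with $l\le j$ are all different. Then $e$ is a quadratic form in the populations, which tends to
\begin{multline*}
g_0+g_2\Big[\Big(\sum_jjn_j\Big)^2+\sum_js_j^2n_jn_{j+1}\Big]\\
+g_s\left(4n_2n_{-2}+4n_1n_{-1}+n_0^2\right).
\end{multline*}
This takes its minimum $g_0$ only at $(n_2,n_{-1})=(1/3,2/3)$ and at the mirror image of that point. At either point every empty state is adjacent to an occupied one, so transferring atoms to it costs energy at first order. The empty minima therefore stay empty at small $\lambda$. A dilute cyclic spin-2 gas with generic weak couplings thus forms stripes with $r=3$, which reflect the threefold symmetry axis of the cyclic spinor.

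\section{Conclusions and Discussions}

We have shown that Raman dressing gives an exactly degenerate pseudospin of any size. If each coupling is below $4E_r$, the required level shifts exist and are unique, and no larger bound has this property. Particular patterns of couplings can exceed the bound, as the spin-1 line does. At any coupling strength, the possible positions of the minima are exactly those allowed by (\ref{major}). We have not determined whether the positions fix the couplings uniquely. These single particle results apply to both bosons and fermions. They call for separate control of the transitions, which has been demonstrated for $F=1$ with one Raman frequency per transition~\cite{campbell}. The detunings then supply the level shifts.

For bosons we found stripe phases with every $r$ from $3$ to $2F$. This part is a mean-field result for weak Raman coupling in the dilute limit, where the modulation of the total density is only of order $\lambda^r$. It does not establish exact periodicity at a finite density. It also assumes static level shifts, so that the interaction keeps its rotationally invariant form, and for $F>2$ it is restricted to the interaction (\ref{U}). The equidistant minima provided by (B) would be a natural setting for going further, since they make the spin-changing collisions between the minima resonant even at strong coupling.

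\end{document}
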